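\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{propos}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mad}{\operatorname{mad}}

\title{Drawing sparse graphs using few edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph whose subgraphs all have average degree at most
$4-\varepsilon$ can be drawn in the plane with $O(\varepsilon^{-6})$ distinct
edge-lengths, whatever its size and maximum degree. The constant $4$ is best
possible. Every connected cubic graph can be drawn with two lengths, which is
also optimal, and a random $d$-regular graph can be drawn with a bounded
number of lengths if and only if $d\le 4$. The proofs use rigidity matrices,
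matroid partition and the Littlewood--Offord lemma.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{degenerate drawing} of
a graph represents its vertices by distinct points of the plane and its edges
by straight segments, which may cross. It is a \emph{drawing} if no vertex
lies in the interior of an edge. The \emph{(degenerate) distance-number} of
the graph is the least $k$ for which it has a (degenerate) drawing with $k$
distinct edge-lengths. We write $e(S)$ for the number of edges spanned by a
set of vertices $S$, and $\mad(G)=\max_{S\neq\emptyset}2e(S)/|S|$ for the
\emph{maximum average degree} of $G$.

Alon and Feldheim \cite{AF} proved that outerplanar graphs have degenerate
distance-number at most three, and asked for which families of graphs the
(degenerate) distance-number is bounded. Our main result determines the exact
density up to which sparsity alone is enough.

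\begin{thm}\label{thm: sparse}
For every $0<\varepsilon\le 1$ there is a set $L_\varepsilon$ of
$O(\varepsilon^{-6})$ positive numbers such that every graph $G$ with
$\mad(G)\le 4-\varepsilon$ has a drawing whose edge-lengths all lie in
$L_\varepsilon$.
\end{thm}

For $n\ge2$ the graph $K_{2,n}$ has maximum average degree $4-8/(n+2)$ and
degenerate distance-number $\lceil\sqrt{n/2}\,\rceil$, see \cite{CDMW}. Thus
the constant $4$ cannot be increased, and a polynomial dependence on
$1/\varepsilon$ is necessary. The theorem assumes no bound on the maximum
degree. It applies, for example, to all planar graphs of girth at least five,
where $K_{2,n}$ shows that girth four is not enough. It also applies to all
cubic graphs, and for these we obtain the optimal number of lengths.

\begin{thm}\label{thm: cubic}
Let $G$ be a graph of maximum degree at most three, no component of which is
$K_4$. For every sufficiently small $\eta>0$, $G$ has a drawing using only the
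edge-lengths $1$ and $\eta$. Consequently, a graph of maximum degree at most
three has distance-number at most three, and at most two if it is connected.
\end{thm}

Two lengths are needed for every cubic graph containing $K_{2,3}$. Our last
result shows that the threshold at average degree four appears in typical
graphs as well. As usual, \emph{w.h.p.}\ means with probability tending to $1$
as $n\to\infty$. Let $c_2\approx3.588$ be the $2$-orientability threshold of
\cite{CSW,FR}: w.h.p.\ the random graph $G(n,c/n)$ has $\mad\le4$ if $c<c_2$,
and $\mad>4$ if $c>c_2$.

\begin{thm}\label{thm: random}
The following statements hold w.h.p.
\begin{enumerate}
\item[(i)] The distance-number of a random $4$-regular graph on $n$ vertices
is at most an absolute constant.
\item[(ii)] For fixed $d\ge5$, the degenerate distance-number of a random
$d$-regular graph on $n$ vertices is $\Omega(n^{(2d-8)/(3d)})$.
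\item[(iii)] For fixed $c<c_2$, the distance-number of $G(n,c/n)$ is at most a
constant depending on $c$. For fixed $c>c_2$, its degenerate distance-number
is at least $n^{\theta}$, where $\theta=\theta(c)>0$.
\end{enumerate}
\end{thm}

We do not determine whether \emph{all} graphs of maximum degree four have
bounded distance-number. This is now the only degree for which the answer is
unknown.

\section{Background and Motivation}

Carmi, Dujmovi\'c, Morin and Wood \cite{CDMW} defined the two distance-numbers
as a common setting for problems going back to Erd\H{o}s \cite{Erd}. For
complete graphs one recovers the distinct distances problem, which Guth and
Katz \cite{GK} solved up to a factor of order $\sqrt{\log n}$. At the other extreme,
the graphs which need a single length are the subgraphs of unit-distance
graphs. By a theorem of Spencer, Szemer\'edi and Trotter \cite{SST}, $n$ points
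determine any given distance $O(n^{4/3})$ times.

The main results of \cite{CDMW} concern graphs of bounded degree. It is proved
there that maximum degree five does not bound the degenerate distance-number.
The lower bound is polylogarithmic in the number of vertices for degrees five
and six, and polynomial from degree seven on. This leaves open the degrees
three and four. Theorem~\ref{thm: cubic} settles degree three.
Theorem~\ref{thm: random} settles degree four for almost all regular graphs,
and gives polynomial lower bounds for degrees five and six.

Earlier upper bounds rely on the graph having a special structure. Graphs of
bounded degree and bounded treewidth have distance-number $O(\log n)$
\cite{CDMW}. For outerplanar graphs, the result of \cite{AF} was extended by
Bakhajian and Feldheim \cite{BF} to drawings with thirteen lengths. These
constructions follow a tree-like decomposition, which is not available for a
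graph such as a cubic expander.

We proceed differently. We first pile up the vertices on a bounded number of
points, so that there are trivially few edge-lengths. We then regard the edges
as bars, and move the resulting linkage until the vertices come apart.
Clustering vertices near a few points is a familiar device in constructions of
unit-distance graphs, see O'Donnell \cite{OD}. Our task is to find a pile which
can be taken apart, and this relates the problem to the study of rigidity with
few locations by Fekete and Jord\'an \cite{FJ} and by Adiprasito and Nevo
\cite{AN}. From these papers we borrow the idea of moving the vertices, one at
a time, into a fixed finite set. The transitions in Theorem~\ref{thm: random}
also have counterparts in rigidity theory: random $4$-regular graphs are rigid
\cite{JSS}, and $c_2$ is the threshold for a giant rigid component in
$G(n,c/n)$ \cite{KMT}.

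\section{Preliminaries}

{\bf Placements and rigidity matrices.} A \emph{placement} of $G=(V,E)$ is any
map $p:V\to\R^2$, not necessarily one-to-one. Let
$f_G(p)=(|p_a-p_b|^2)_{ab\in E}$. The differential of $f_G$ at $p$ is twice
the \emph{rigidity matrix} $R(G,p)$, which acts on $v\in(\R^2)^V$ by
$$R(G,p)v=\big(\langle p_a-p_b,\,v_a-v_b\rangle\big)_{ab\in E}.$$
A vector in its kernel is a \emph{flex}. We call $p$ \emph{independent} if the
rows of $R(G,p)$ are linearly independent. The first coordinate of $v_a$ is
denoted by $v_a^{(1)}$.

A graph is \emph{Laman-sparse} if $e(S)\le2|S|-3$ whenever $|S|\ge2$. Laman's
theorem \cite{Lam} states that a graph has an independent placement if and
only if it is Laman-sparse. In that case every generic placement is
independent, so the Laman-sparse graphs on a given vertex set are the
independent sets of a matroid. In a Laman-sparse graph, call $S$ \emph{tight}
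if $e(S)=2|S|-3$. Two tight sets with at least two common vertices have a
tight union, since $e(S\cup S')\ge e(S)+e(S')-e(S\cap S')$.

\medskip
{\bf Rich sets.} A set $Q\subset\R^2$ is \emph{$m$-rich} if no non-zero
polynomial of degree at most $m$ vanishes on all of $Q$. Any translate of
$\{0,\dots,m\}^2$ is $m$-rich. Substituting one point at a time gives the
following (compare \cite[Lemma 2.1]{Alon} and \cite{AN}).

\begin{obs}\label{obs: rich}
Let $P$ be a non-zero polynomial in the coordinates of points
$x_1,\dots,x_n\in\R^2$, of degree at most $m$ in each $x_i$. If
$Q_1,\dots,Q_n$ are $m$-rich, then $P$ is non-zero at some point of
$Q_1\times\dots\times Q_n$.
\end{obs}

{\bf Unfolding a placement.} Let $p:V\to\Q^2$. A \emph{coincidence} of $p$ is
a linear map $\lambda:(\R^2)^V\to\R^2$ with $\lambda(p)=0$ which has one of
the forms
\begin{align*}
\lambda(v)&=v_c-v_a, &&\text{where } a\ne c,\\
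\lambda(v)&=v_c-(1-t)v_a-tv_b, &&\text{where } p_a,p_b,p_c
\text{ are distinct}.
\end{align*}
There are finitely many coincidences, and their coefficients are rational. The
next proposition says that it suffices to break each of them separately, and
only to first order. To keep a vertex from merely sliding along an edge, we
first apply an irrational linear map. Throughout the paper, $A$ is the
symmetric positive definite matrix with
$$A^2=\begin{pmatrix}\sqrt2&1\\1&\sqrt3\end{pmatrix}.$$

\begin{propos}\label{prop: unfold}
Let $p:V\to\Q^2$ be an independent placement of $G$, and let $W\subseteq\R^E$
be a subspace spanned by rational vectors. Suppose that for every coincidence
$\lambda$ of $p$ there is $v$ with $R(G,p)v\in W$ and $\lambda(v)\neq0$. Then
there is a smooth curve of placements $x(\tau)$, with $x(0)=Ap$ and
$f_G(x(\tau))\in f_G(Ap)+W$, such that for all small $\tau\ne0$:
\begin{enumerate}
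\item[(a)] $x(\tau)$ is one-to-one;
\item[(b)] no three distinct vertices $a,b,c$ with $p_a\neq p_b$ are collinear
in $x(\tau)$.
\end{enumerate}
\end{propos}

\begin{proof}
For non-zero $s,d\in\Q^2$ we have
\begin{equation}\label{eq: irrational}
\det A\cdot\det(A^{-1}s,Ad)=\det(s,A^2d)
=(s_1d_1-s_2d_2)-\sqrt2\,s_2d_1+\sqrt3\,s_1d_2\neq0.
\end{equation}
Indeed, otherwise $s_2d_1=s_1d_2=s_1d_1-s_2d_2=0$, and so
$(s_1+is_2)(d_1+id_2)=0$.

The space $T=\{v:R(G,p)v\in W\}$ is spanned by rational vectors, so each
coincidence $\lambda$ takes a non-zero rational value on it. By
\eqref{eq: irrational}, whenever $p_a\ne p_b$ the linear functional
$$v\mapsto\det\big(A^{-1}\lambda(v),A(p_b-p_a)\big)$$
is not identically zero on $T$. Choose $v\in T$ at which all the coincidences
and all of these finitely many functionals are non-zero.

Since $A$ is symmetric, $R(G,Ap)y=R(G,p)(Ay)$ for every $y$. Hence $f_G$ is a
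submersion at $Ap$, and near this point $f_G^{-1}(f_G(Ap)+W)$ is a smooth
manifold with tangent space $A^{-1}T$. Take a curve
$x(\tau)=Ap+\tau A^{-1}v+o(\tau)$ in this manifold. Every coincidence
satisfies $\lambda(x(\tau))=\tau A^{-1}\lambda(v)+o(\tau)$. This, with
continuity, gives (a).

If $p_a,p_b,p_c$ are not collinear, (b) holds by continuity. Otherwise
$p_c=(1-t)p_a+tp_b$ for some $t$, and $\lambda(y)=y_c-(1-t)y_a-ty_b$ is a
coincidence (of the first form if $t\in\{0,1\}$). Writing $x=x(\tau)$, we get
\begin{align*}
\det(x_c-x_a,x_b-x_a)&=\det(\lambda(x),x_b-x_a)\\
&=\tau\det\big(A^{-1}\lambda(v),A(p_b-p_a)\big)+o(\tau),
\end{align*}
which is non-zero for small $\tau\neq0$.
\end{proof}

\section{Few Distances Suffice Below Average Degree Four}

In this section we prove Theorem~\ref{thm: sparse}. Fix an integer $K\ge2$,
and consider graphs which satisfy
\begin{equation}\label{eq: slack}
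e(S)\le(2-2/K)|S|\qquad\text{for all } S\subseteq V.
\end{equation}
Let $Q_1,\dots,Q_K$ be disjoint rational translates of the grid
$\{0,\dots,8K^2\}^2$, such that any three distinct collinear points of their
union belong to the same $Q_j$. Such translates exist, as the translation
vectors need only avoid the zeros of finitely many non-zero polynomials. We
shall deduce the theorem from the following.

\begin{propos}\label{prop: locations}
Let $G$ be a Laman-sparse graph satisfying \eqref{eq: slack}. There are a
partition $V=V_1\cup\dots\cup V_K$, with possibly empty parts, and a placement
$p$ with $p(V_j)\subseteq Q_j$, such that for each $j$ the linear map
$$\Phi_j:(\R^2)^V\to\R^E\times\R^{V_j},\qquad
\Phi_j(v)=\big(R(G,p)v,\ (v_u^{(1)})_{u\in V_j}\big)$$
is onto.
\end{propos}

In other words, $p$ is independent, and the horizontal velocities of the
vertices of any one class can be prescribed at will by a flex. The proof is by
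induction. In section~\ref{subs: B} we set aside a proper subset $B$ which
contains all the vertices of high degree. In section~\ref{subs: free} we divide
the remaining vertices into $K$ classes, and in section~\ref{subs: place} we
choose their locations. Section~\ref{subs: wrap} completes the proof of the
theorem.

\subsection{Setting aside the vertices of high degree}\label{subs: B}

Let $G$ be as in Proposition~\ref{prop: locations}, with $n\ge1$ vertices.

\begin{obs}\label{obs: B}
There is a set $B\subsetneq V$ such that every vertex of $U=V\setminus B$ has
degree at most $8K$, and every non-empty $S\subseteq U$ satisfies
\begin{equation}\label{eq: i}
i(S):=e(B\cup S)-e(B)<(2-1/K)|S|.
\end{equation}
\end{obs}

\begin{proof}
Let $B_0$ be the set of vertices of degree greater than $8K$. As $|E|<2n$, we
have $|B_0|<n/(2K)$. Let $B\supseteq B_0$ be maximal subject to
$e(B)\ge(2-1/K)|B\setminus B_0|$, a condition which $B_0$ itself satisfies.
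Maximality gives \eqref{eq: i}. If $B=V$, then
$|E|\ge(2-1/K)n-2|B_0|>(2-2/K)n$, contrary to \eqref{eq: slack}.
\end{proof}

\subsection{Partitioning the remaining vertices}\label{subs: free}

By \eqref{eq: i}, each vertex of $U$ has at most one neighbor in $B$. For
$I\subseteq U$ we define a simple graph $G_I$ by adding to $G[U]$ two vertices
$o$ and $o'$. We join $o$ to every vertex of $U$ which has a neighbor in $B$,
and we join $o'$ to $o$ and to every vertex of $I$. Call $I$ \emph{free} if
$G_I$ is Laman-sparse.

\begin{propos}\label{prop: free}
The set $U$ can be partitioned into $K$ free sets.
\end{propos}

\begin{proof}
Let $S\subseteq U$ be non-empty. The sets $S$ and $S\cup\{o\}$ never violate
Laman-sparsity, since $G$ is Laman-sparse and $i(S)\le2|S|-1$. For
$S\cup\{o'\}$ and $S\cup\{o,o'\}$ the required inequalities are, respectively,
\begin{equation}\label{eq: free}
|S\cap I|\le2|S|-e(S)-1,\qquad |S\cap I|\le2|S|-i(S).
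\end{equation}
Both right hand sides are at least $|S|/K$. For the second this follows from
\eqref{eq: i}. For the first, note that $2|S|-e(S)$ is at least $2$ by
Laman-sparsity, and at least $2|S|/K$ by \eqref{eq: slack}.

In particular $\emptyset$ is free. The free sets are therefore the independent
sets of a matroid on $U$, obtained from the Laman matroid by contracting
$E(G_\emptyset)$ and restricting to the edges $o'u$. By Edmonds' matroid
partition theorem \cite{Edm}, it suffices to show that every $Z\subseteq U$
contains a free set of size at least $|Z|/K$.

Let $I$ be a maximal free subset of $Z$. Every $u\in Z$ lies together with
$o'$ in a tight set of $G_I$. For $u\in I$ the set $\{u,o'\}$ is tight, and
for $u\notin I$ such a set exists because $I\cup\{u\}$ is not free. Distinct
maximal tight sets containing $o'$ have no other common vertex. Their
intersections with $U$ are thus disjoint sets $S_1,\dots,S_r$ which cover $Z$.
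Each non-empty $S_\ell$ attains equality in one of the inequalities
\eqref{eq: free}, so
$|I|\ge\sum_\ell|S_\ell\cap I|\ge\sum_\ell|S_\ell|/K\ge|Z|/K$.
\end{proof}

\subsection{Choosing the locations}\label{subs: place}

Let $q:B\to\R^2$, $x:U\to\R^2$ and $I\subseteq U$. We define a matrix
$M_I(q,x)$ acting on $(\R^2)^U$. For every edge with an end in $U$, it contains
the corresponding row of $R(G,q\cup x)$, restricted to the columns of $U$. For
every $u\in I$, it contains the row $v\mapsto v_u^{(1)}$. The induction works
because the next statement holds for \emph{every} $q$, however degenerate.

\begin{propos}\label{prop: pinned}
If $I$ is free, then for every $q$ there is an $x$ for which the rows of
$M_I(q,x)$ are linearly independent.
\end{propos}

\begin{proof}
It is enough to treat $q=0$. Indeed, if $M_I(0,x)$ has independent rows, then
so does $M_I(\mu q,x)$ for small $\mu>0$, and this matrix differs from
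$M_I(q,x/\mu)$ only by a scaling of rows.

For $q=0$ we place $o$ at the origin and send $o'$ to infinity, using the
classical projective invariance of rigidity. Given vectors $Y_a\in\R^3$ for
the vertices of $G_I$, call a weighting $\omega$ of the edges of $G_I-oo'$
\emph{balanced} if
\begin{equation}\label{eq: balanced}
\sum_{b\sim a}\omega_{ab}\,Y_a\times Y_b=0\qquad\text{for all } a\in U.
\end{equation}
Call $Y$ \emph{good} if only $\omega=0$ is balanced. Goodness is preserved by
invertible linear maps of $\R^3$ and by small perturbations. It is also
preserved by multiplying the $Y_a$ by non-zero scalars $\mu_a$, as one sees by
replacing $\omega_{ab}$ with $\omega_{ab}/(\mu_a\mu_b)$.

By Laman's theorem $G_I$ has an independent placement $y$, and necessarily
$y_o\ne y_{o'}$. We claim that $Y_a=(y_a,1)$ is good. For these vectors
\eqref{eq: balanced} reads $\sum_b\omega_{ab}(y_a-y_b)=0$. So the combination
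of the rows of $R(G_I,y)$ with balanced coefficients $\omega$ is supported on
the columns of $o$ and $o'$. Like every combination of rows, it annihilates
the infinitesimal translations and rotations, and it is therefore a multiple
of the row of $oo'$. Independence forces $\omega=0$.

Now apply an invertible linear map sending $Y_o$ to $(0,0,1)$ and $Y_{o'}$ to
$(1,0,0)$. Perturb and rescale the other vectors to the form $Y_a=(x_a,1)$,
and put $x_o=0$. The system remains good, and \eqref{eq: balanced} becomes
$$\sum_{b\sim a,\ b\ne o'}\omega_{ab}(x_a-x_b)-\omega_{ao'}\,(1,0)=0
\qquad\text{for all }a\in U,$$
where the last term is present only for $a\in I$. These are exactly the
equations of a linear dependence among the rows of $M_I(0,x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: locations}]
There is nothing to prove if $V$ is empty. Otherwise, take $B$ and $U$ from
Observation~\ref{obs: B}. By induction, $G[B]$ has a partition
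$B_1,\dots,B_K$ and a placement $q$ as required. Partition $U$ into free sets
$I_1,\dots,I_K$, and put $V_j=B_j\cup I_j$.

By Proposition~\ref{prop: pinned}, $M_{I_j}(q,x)$ has a minor $P_j(x)$, using
all of its rows, which is a non-zero polynomial in $x$. The point $x_u$ occurs
only in the rows of the at most $8K$ edges at $u$, and the entries have degree
at most one. Hence $P_1\cdots P_K$ has degree at most $8K^2$ in each $x_u$. By
Observation~\ref{obs: rich}, this product is non-zero at some $x$ with
$x(I_j)\subseteq Q_j$ for all $j$. Let $p=q\cup x$.

The rows of $\Phi_j$ indexed by $B_j$ and by the edges inside $B$ vanish on
the columns of $U$. Thus $\Phi_j$ is block triangular. Its diagonal blocks are
the corresponding map for $G[B]$ and the matrix $M_{I_j}(q,x)$. Both are onto,
and hence so is $\Phi_j$.
\end{proof}

\subsection{From locations to drawings}\label{subs: wrap}

\begin{proof}[Proof of Theorem~\ref{thm: sparse}]
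Put $K=\lceil4/\varepsilon\rceil$, so that $G$ satisfies \eqref{eq: slack}.
Let $L_\varepsilon$ consist of the numbers $|A(q-q')|$, for distinct
$q,q'\in Q_1\cup\dots\cup Q_K$. Then
$|L_\varepsilon|\le K^2(16K^2+1)^2=O(\varepsilon^{-6})$.

Let $G'$ be a Laman-sparse spanning subgraph of $G$ with the largest possible
number of edges, and apply Proposition~\ref{prop: locations} to $G'$. The
resulting placement $p$ is independent for $G'$. By the choice of the sets
$Q_j$, each coincidence $\lambda$ of $p$ involves vertices of a single class
$V_j$. As $\Phi_j$ is onto, some flex $v$ of $G'$ has $\lambda(v)\neq0$. We may
thus apply Proposition~\ref{prop: unfold} to $G'$ with $W=\{0\}$, and obtain a
curve $x(\tau)$ along which the edges of $G'$ keep their lengths.

The other edges of $G$ keep their lengths as well, by an argument of Asimow
and Roth \cite{AR}. By Laman's theorem, $R(G,y)$ has rank at most $|E(G')|$
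for every placement $y$. For small $\tau$, the submatrix $R(G',x(\tau))$
already has this rank, so it has the same kernel as $R(G,x(\tau))$. The
derivative of the curve lies in this kernel, and therefore $f_G(x(\tau))$ is
constant.

Fix a small $\tau\ne0$. Every edge $ab$ of $G$ has length $|A(p_a-p_b)|$ in
$x(\tau)$. Since $x(\tau)$ is one-to-one, $p_a\ne p_b$. This length thus
belongs to $L_\varepsilon$, and by Proposition~\ref{prop: unfold}(b) no third
vertex lies on the edge.
\end{proof}

\section{Two Distances Suffice for Connected Cubic Graphs}

To prove Theorem~\ref{thm: cubic} we split the vertices into two tiny clusters
at distance one from each other. The edges between the clusters will be almost
horizontal, and most of the other edges will be almost vertical. A similar
degeneration appears in Tay's proof \cite{Tay} of Laman's theorem. We find the
clusters in section~\ref{subs: color} and draw the graph in
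section~\ref{subs: two}.

\subsection{Choosing the clusters}\label{subs: color}

Color the vertices of a cubic graph by $0$ and $1$. Call an edge \emph{short}
if its ends have the same color, and \emph{long} otherwise. The coloring is
\emph{admissible} if the long edges form a forest $F$ and every vertex is
incident with a long edge. The components of the spanning subgraph of short
edges are then \emph{short paths} (possibly single vertices) and \emph{short
cycles}. We use the following theorem of Borowiecki, Fiedorowicz,
Jesse-J\'ozefczyk and Sidorowicz \cite{BFJS}: every graph of maximum degree at
most three has a $2$-coloring in which each class induces a subgraph of maximum
degree at most two, and the edges between the classes form a forest. Thus
every cubic graph has an admissible coloring.

By a \emph{leaf} we mean a vertex with exactly one long edge. Every vertex $x$
on a short cycle is a leaf, and we denote its neighbor in $F$ by $x'$.

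\begin{propos}\label{prop: coloring}
Every connected cubic graph other than $K_4$ and $K_{3,3}$ has an admissible
coloring in which, for each vertex $x$ on a short cycle, $x'$ is a leaf and
lies on a short path.
\end{propos}

\begin{proof}
Take an admissible coloring with the fewest short cycles, and let $C$ be one
of them. Each recoloring below is admissible, destroys $C$ and creates no new
short cycle, and so gives a contradiction. We begin with two facts.

\begin{enumerate}
\item[(A)] \emph{If $x\in C$ and $x'$ is not a leaf, then the neighbors $a,b$
of $x$ on $C$ lie in the same component of $F$.} Otherwise, change the color
of $x$. The new long edges $xa,xb$ close no cycle, and $x'$ retains a long
edge. The only new short edge is $xx'$, and $x$ has no other short edge.

\item[(B)] \emph{If $x,y$ are consecutive on $C$ and $x',y'$ are not leaves,
then $x',y'$ lie on the same short path.} Otherwise they are ends of different
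short paths, and we change the colors of $x$ and $y$. This joins the two paths
by $x'xyy'$. Both $x'$ and $y'$ retain a long edge. The two new long edges end
at the leaves $x$ and $y$, and so close no cycle.
\end{enumerate}

Suppose that $x'$ is not a leaf for some $x\in C$, and let $a$ be a neighbor
of $x$ on $C$. If $a'$ were a leaf, the edge $aa'$ would be a component of
$F$, contrary to (A). Going around $C$, we find that $y'$ is not a leaf for
any $y\in C$. By (B), all these vertices $y'$ are ends of one short path $P$.
If $P$ is a single vertex, the graph is $K_4$. So $P$ has two ends $r,s$, each
with two long edges, and $|C|\le4$.

One of the ends, say $r$, has two neighbors on $C$, and with them it forms a
component of $F$. By (A), $C$ cannot be a triangle. Again by (A), we may write
$C=x_1x_2x_3x_4$, where $r$ is adjacent to $x_1,x_3$ and $s$ to $x_2,x_4$. As
the graph is not $K_{3,3}$, the neighbor $t$ of $s$ on $P$ is not $r$. Change
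the colors of $x_3$, $x_4$ and $s$. The long edges meeting $C\cup\{r,s\}$ now
form the isolated edge $x_2x_3$ and the pendant path $rx_1x_4st$. The new
short edges $sx_2$ and $rx_3$ lie on short paths ending at $x_1$ and $x_4$
respectively. This is a contradiction. Hence, for every vertex $x$ on any
short cycle, the edge $xx'$ is a component of $F$.

Finally, suppose that $x\in C$ and that $x'$ lies on a short cycle $C'$. Let
$a,b$ be the neighbors of $x$ on $C$, and let $r,s$ be those of $x'$ on $C'$.
If the edges $aa',bb',rr',ss'$ are distinct, change the colors of $x$ and
$x'$. This joins five components of $F$ into one tree, and creates no short
edge. Otherwise we may assume that $r=a'$. Let $t$ be the neighbor of $r$ on
$C'$ other than $x'$, and change the colors of $x$ and $r$. The new long edges
form the pendant paths $axb$ and $x'rt$, ending at the leaves $a$ and $x'$.
The new short edges are $xx'$ and $ra$, and neither $x$ nor $r$ has another
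short edge. In both cases we reach a contradiction.
\end{proof}

\subsection{The drawing}\label{subs: two}

\begin{proof}[Proof of Theorem~\ref{thm: cubic}]
Take two copies of $G$, and join the two copies of each vertex of degree less
than three. The new edges lie in no triangle. Repeating this, we may assume
that $G$ is cubic. Since components can be drawn far apart, we may also assume
that $G$ is connected, and $G\ne K_4$.

If $G=K_{3,3}$, let $\zeta=e^{2\pi i/3}$, and place its two sides at the
complex numbers $r\zeta^j$ and $(r+\eta)\zeta^j$, $j=0,1,2$. The edge-lengths
are $\eta$ and $\sqrt{3r^2+3r\eta+\eta^2}$, and for $\eta<1$ the latter equals
$1$ for some $r>0$. This is a drawing, because the outer points are extreme
and none of them is collinear with two inner points.

Otherwise, let $\chi:V\to\{0,1\}$ be the coloring of
Proposition~\ref{prop: coloring}. We first assign to each vertex $u$ a point
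$z_u=(X_u,Y_u)$ with $X_u\in\{0,\sqrt3/2\}$. For a short cycle of length
$\ell$, take the first $\ell$ points of the sequence
$$(0,0),\ (\tfrac{\sqrt3}2,\tfrac12),\ (0,1),\ (\tfrac{\sqrt3}2,\tfrac32),\
(0,2),\dots$$
and draw the cycle, with unit edges, along the boundary of their convex hull.
For each $x$ on a short cycle put $X_{x'}=X_x$, and put $X_u=0$ for all the
remaining vertices. By Proposition~\ref{prop: coloring} this is well defined,
and $X_a=X_b$ for every long edge $ab$. Along each short path let $Y$ increase
in steps of $1$ or $1/2$, so that its edges have length $1$. Finally,
translate the short paths and cycles vertically into disjoint horizontal
strips. The result $z^0$ is a drawing of the graph of short edges, in which
all vertices have distinct $Y$-coordinates.

Consider the following equations in $z$, with parameter $\eta$:
\begin{equation}\label{eq: system}
\begin{aligned}
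|z_a-z_b|^2&=1&&\text{for short } ab,\\
2(X_b-X_a)+\eta|z_a-z_b|^2&=0&&\text{for long } ab,\ \chi(a)=0,\ \chi(b)=1.
\end{aligned}
\end{equation}
They hold at $z=z^0$, $\eta=0$. We claim that their gradients with respect to
$z$ are linearly independent there. A dependence with coefficients $\omega$
gives, at each vertex $a$,
$$\sum_{ab\text{ short}}\omega_{ab}(z^0_a-z^0_b)
\pm\sum_{ab\text{ long}}\omega_{ab}\,(1,0)=0.$$
No short edge is horizontal. Reading the second coordinate along a short path,
starting from one end, we see that $\omega$ vanishes on the path. For $x$ on a
short cycle, the equation at the leaf $x'$ now gives $\omega_{xx'}=0$. At a
corner of a short cycle the two short edges are not parallel, so $\omega$
vanishes on both, and then successively on the whole cycle. Thus $\omega$ is
supported on the forest $F$, and removing leaves one at a time shows that
$\omega=0$.

By the implicit function theorem, for all small $\eta>0$ the system
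\eqref{eq: system} has a solution $z(\eta)$, and $z(\eta)\to z^0$ as
$\eta\to0$. Place $u$ at $(\chi(u),0)+\eta z_u(\eta)$. By \eqref{eq: system},
short edges have length $\eta$ and long edges have length $1$.

Being a drawing is an open condition, and the two clusters are far apart. So
for small $\eta$ the vertices are distinct, and none lies inside a short edge.
Let $ab$ be a long edge and let $w$ be a third vertex, say of the color of
$a$. As $\eta\to0$, the direction from $a$ to $b$ becomes horizontal. The
direction from $a$ to $w$ tends to that of $z^0_w-z^0_a$, which is not
horizontal. Hence $w$ does not lie on $ab$.

For the last assertion of the theorem, draw $K_4$ as a square if it is the
whole graph. Otherwise draw each $K_4$ component as a $1\times\eta$ rectangle,
which adds the single length $\sqrt{1+\eta^2}$.
\end{proof}

\section{The Threshold for Random Graphs}

Here we prove Theorem~\ref{thm: random}. Section~\ref{subs: four} treats
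$4$-regular graphs. In section~\ref{subs: count} we count the graphs which can
be drawn with few lengths, and in section~\ref{subs: gnp} we turn to
$G(n,c/n)$. We use the following standard property of $G(n,c/n)$ and of random
$4$-regular graphs: there is a constant $\alpha>0$, depending only on the
model, such that w.h.p.
\begin{equation}\label{eq: small sets}
e(S)<1.1\,|S|\qquad\text{whenever } 1\le|S|\le\alpha n.
\end{equation}
Indeed, the expected number of sets of size $s\le\alpha n$ violating
\eqref{eq: small sets} is at most $(C(s/n)^{0.1})^s$ for a constant $C$ (in
the regular case, use the configuration model). For small $\alpha$ these
bounds sum to $o(1)$.

\subsection{Random $4$-regular graphs}\label{subs: four}

These graphs are rigid, so flexes can no longer separate their vertices.
Instead we lengthen and shorten the edges slightly, following a bounded number
of random patterns.

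\begin{proof}[Proof of Theorem~\ref{thm: random}(i)]
By a theorem of Bollob\'as \cite{Bol}, there is $\beta>0$ such that w.h.p.\ at
least $\beta|S|$ edges leave every set $S$ with $|S|\le n/2$. Let $n$ be
large, and let $G$ have this property and satisfy \eqref{eq: small sets}. Then
at least six edges leave every set with $2\le|S|\le n/2$. This is trivial for
$|S|\le3$, follows from \eqref{eq: small sets} for $4\le|S|\le\alpha n$, and
follows from Bollob\'as' theorem for larger sets. Hence $e(S)\le2|S|-3$
whenever $2\le|S|\le n-2$. Delete three disjoint edges from $G$. The resulting
graph $G'$ has $2n-3$ edges, and any $n-1$ of its vertices span at most $2n-6$
edges, so it is Laman-sparse.

Color $G$ with $17$ colors so that distinct vertices at distance at most two
get different colors. Choose $17$ disjoint $4$-rich sets of $15$ rational
points each, with no three of these $255$ points collinear. This is possible,
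as the polynomials of degree at most four form a space of dimension $15$. By
Laman's theorem, some minor of $R(G',x)$ using all its rows is a non-zero
polynomial, and it has degree at most four in each $x_u$. By
Observation~\ref{obs: rich}, $G'$ has an independent placement $p$ which maps
each color class into its own set. The only coincidences of $p$ are the maps
$v\mapsto v_u-v_w$ with $u\ne w$ and $p_u=p_w$.

Consider such a pair $u,w$, and let $\varphi(v)=v^{(1)}_u-v^{(1)}_w$. If
$\varphi$ is not in the row space of $R(G',p)$, it is non-zero on some flex.
Otherwise, there is $\omega\in\R^{E(G')}$ with
$$\varphi(v)=\langle\omega,R(G',p)v\rangle\qquad\text{for all } v.$$
We claim that $\omega$ has more than $\alpha n$ non-zero entries. Let $H$ be
the graph formed by the corresponding edges, and let $h$ be its number of
vertices. The sum $\sum_b\omega_{ab}(p_a-p_b)$ is non-zero for $a\in\{u,w\}$,
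and zero for all other $a$. Any two of the vectors $p_a-p_b$ at a vertex $a$
are linearly independent. So $H$ contains $u$ and $w$, and all its other
vertices have degree at least three. Since $u$ and $w$ are at distance at
least three, a neighbor of $u$ in $H$ has two neighbors outside $\{u,w\}$, and
$h\ge5$. Therefore
$$|E(H)|\ge\tfrac12\big(3(h-2)+2\big)\ge1.1\,h.$$
By \eqref{eq: small sets} we get $h>\alpha n$, which proves the claim.

Choose $\delta^1,\dots,\delta^5\in\{-1,1\}^{E(G')}$ uniformly and
independently. By Erd\H{o}s' form of the Littlewood--Offord lemma \cite{LO}, a
sum of $m$ non-zero reals with random signs vanishes with probability at most
$m^{-1/2}$. Thus a given $\omega$ is orthogonal to all five vectors with
probability at most $(\alpha n)^{-5/2}$. There are fewer than $n^2$ pairs
$u,w$, so we can fix a choice for which this happens for none of them. Let $W$
be the span of $\delta^1,\dots,\delta^5$. As $R(G',p)$ is onto, each
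$\delta^j$ equals $R(G',p)v$ for some $v$, and then
$\varphi(v)=\langle\omega,\delta^j\rangle$. The hypothesis of
Proposition~\ref{prop: unfold} therefore holds for $G'$, $p$ and $W$.

Since $p_a\ne p_b$ for every edge $ab$ of $G$, the proposition yields a
drawing of $G$. In it, the length of an edge $ab$ of $G'$ is determined by the
pair $\{p_a,p_b\}$ and the five signs $\delta^j_{ab}$. Hence at most
$32\binom{255}2+3$ lengths are used.
\end{proof}

\subsection{Counting graphs with few distances}\label{subs: count}

The lower bounds refine the counting argument of \cite{CDMW}. The gain comes
from describing the configuration by some of the edges of the graph itself, so
that these edges are not counted twice.

\begin{propos}\label{prop: count}
There is an absolute constant $C$ such that, for $m\ge h$ and
$1\le k\le h^{2/3}$, at most $(Ck)^mh^{(m+4h)/3}$ graphs on $\{1,\dots,h\}$
have $m$ edges and degenerate distance-number at most $k$.
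\end{propos}

\begin{proof}
A degenerate drawing, together with a list $t_1,\dots,t_k$ containing its
squared edge-lengths, is a point $z\in\C^{2h+k}$. Label each edge $ab$ by an
index $s$ for which the polynomial
$$g_{ab,s}=(x_a-x_b)^2+(y_a-y_b)^2-t_s$$
vanishes at $z$. Start with $Z=\C^{2h+k}$, and go through the edges in
lexicographic order. If the polynomial of the current edge does not vanish
identically on $Z$, mark the edge, and replace $Z$ by an irreducible component
of $Z\cap\{g_{ab,s}=0\}$ containing $z$. Each marking lowers the dimension, so
the number $r$ of marked edges is at most $2h+k$.

There are at most $(kh^2)^r/r!$ choices for the set of marked edges with their
labels. Given this set, B\'ezout's inequality leaves at most $2^r$
possibilities for the final variety $Z$. Every edge of the graph is a pair
$ab$ for which some $g_{ab,s}$ vanishes identically on $Z$. Since $Z$ contains
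a real point at which the $h$ vertices are distinct, the bound of \cite{SST}
shows that there are at most $C_0kh^{4/3}$ such pairs, with $C_0$ absolute.
The number of graphs is therefore at most
$$\sum_{r\le\min(m,\,2h+k)}\frac{(2kh^2)^r}{r!}\cdot
\frac{(C_0kh^{4/3})^{m-r}}{(m-r)!}
\le\frac{((2+C_0)k)^m}{m!}\,h^{4m/3+2(2h+k)/3}.$$
It remains to note that $m!\ge(h/e)^m$ and $h^{2k/3}=e^{O(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: random}(ii)]
Put $m=dn/2$. For large $n$ there are at least $(n/(3d))^m$ labeled
$d$-regular graphs on $n$ vertices \cite{BMW}. By
Proposition~\ref{prop: count}, for $k\le n^{2/3}$ the fraction of them with
degenerate distance-number at most $k$ is at most
$\big(3dCk\,n^{-(2d-8)/(3d)}\big)^m$. This tends to zero for
$k=\lfloor n^{(2d-8)/(3d)}/(6dC)\rfloor$.
\end{proof}

\subsection{The binomial random graph}\label{subs: gnp}

\begin{proof}[Proof of Theorem~\ref{thm: random}(iii)]
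As in \cite{KMT}, we use sprinkling. Let $0<c'<c''$, and let $\alpha$ be the
constant of \eqref{eq: small sets} for $G(n,c'/n)$. One obtains $G(n,c''/n)$
from $G(n,c'/n)$ by adding each missing edge independently, with probability
at least $(c''-c')/n$. Put $\gamma=\min\{1/2,(c''-c')\alpha/3\}$. If a set $S$
with $|S|\ge\alpha n$ is chosen before the new edges are exposed, then by
Chernoff's inequality it w.h.p.\ gains at least $\gamma|S|$ edges.

Suppose that $c<c_2$, and take $c'=c<c''<c_2$. By \eqref{eq: small sets},
w.h.p.\ any set with $e(S)>(2-\gamma)|S|$ in $G(n,c/n)$ has size at least
$\alpha n$. If such a set exists, then w.h.p.\ it spans more than $2|S|$ edges
after sprinkling. But w.h.p.\ $\mad(G(n,c''/n))\le4$. Hence w.h.p.\
$\mad(G(n,c/n))\le4-2\gamma$, and Theorem~\ref{thm: sparse} applies.

Suppose now that $c>c_2$, and take $c_2<c'<c''=c$. W.h.p.\ $G(n,c'/n)$ has a
set with $e(S)>2|S|$ and $|S|\ge\alpha n$. So w.h.p.\ $G(n,c/n)$ has a
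subgraph with $h\ge\alpha n$ vertices and $m=\lceil(2+\gamma)h\rceil$ edges.
Let $\theta=\gamma/(6+3\gamma)$ and $k=\lfloor n^\theta\rfloor$. By
Proposition~\ref{prop: count}, for a given $h$ the expected number of such
subgraphs with degenerate distance-number at most $k$ is at most
$$2^n(Ck)^m\,n^{(m+4h)/3}(c/n)^m\le2^n\big(Cck\,n^{-2\theta}\big)^m
\le2^n\big(Cc\,n^{-\theta}\big)^m.$$
As $m\ge2\alpha n$, the sum of these bounds over $h$ tends to zero.
\end{proof}

\subsection{Open problems}

The questions which remain concern graphs at, or very close to, the threshold.

\begin{problem}
Is the distance-number bounded on all graphs of maximum degree four?
\end{problem}

In the proof of Theorem~\ref{thm: random}(i), three edges receive lengths over
which we have no control. The method therefore gives no uniform bound even for
a disjoint union of many different random $4$-regular graphs. Laman-sparse
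graphs have no such surplus edges, which suggests the next question.

\begin{problem}
Is the distance-number of a Laman-sparse graph bounded by a function of its
maximum degree?
\end{problem}

Finally, the largest distance-number of a graph with $\mad\le4-\varepsilon$
lies between $\Omega(\varepsilon^{-1/2})$ and $O(\varepsilon^{-6})$.

\begin{problem}
What is the correct exponent?
\end{problem}

\end{document}
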